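# Approximate Membership and Inclusion in Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study timed automata under the timed edit distance of Lassaigne and de Rougemont. We show that the language of every timed automaton can be tested from a number of random samples that is polynomial in $1/\varepsilon$ and independent of the input word. This was previously known only for automata with thick components. Polynomially many samples also suffice to estimate the distance from a word to the language. We then show that, although language inclusion is undecidable, the asymptotic distance from one timed automaton to another can be computed to any precision. Finally we prove that the degree of the polynomial must grow linearly with the number of clocks.

## I. Introduction

The undecidability of language inclusion, proved by Alur and Dill [2], is one of the basic limitations of timed automata. Membership is decidable, but an exact algorithm must read the whole input. For finite automata both problems have a well-developed approximate theory. In particular, Alon, Krivelevich, Newman and Szegedy [1] showed that a constant number of random queries distinguishes the words of a regular language from words that are far from it.

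Lassaigne and de Rougemont [15] began to carry this theory over to real time. They introduced the *timed edit distance*, in which inserting or deleting a letter costs its delay, and they gave a tester for timed automata whose components are *thick*. Informally, a thick component has a cycle along which the clock values are forgotten [4]. Distant pieces of a run can then be chosen independently and joined together. In a *thin* component this fails, since one delay can constrain all later delays. The paper [15] closes with two questions. Can the tester be extended to thin components? Can the languages of two timed automata be compared approximately?

We answer the first question in full, and the second as regards computability over finite words. Our contributions are the following.

- We give a one-sided tester for an arbitrary timed automaton with $n$ clocks. It uses $O(\varepsilon^{-(n+1)})$ samples, each a time window of width $O(1/\varepsilon)$. With $O(\varepsilon^{-(n+2)}\log(1/\varepsilon))$ samples one can estimate the relative distance to the language within $\varepsilon$. We also show that some deterministic automata require $\Omega(\varepsilon^{-(n-1)/4})$ samples, so the linear growth of the exponent is unavoidable.
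- Given arbitrary timed automata $\mathcal A$ and $\mathcal B$, we compute to any precision the worst-case cost, per unit of time, of editing long words of $\mathcal A$ into words of $\mathcal B$. In particular, one can distinguish the case $L(\mathcal A)\subseteq L(\mathcal B)$ from the case that $L(\mathcal A)$ contains arbitrarily long words that are $\varepsilon$-far from $L(\mathcal B)$.

Our approach has two parts. The first makes the automaton finite at the points where a run is cut. Rounding every time stamp is too expensive, because a word can have arbitrarily many letters per unit of time. However, a piece of a run interacts with its context only through the clock values at its two ends, and these involve at most $2n+2$ fractional parts. We round these and interpolate in between. The same observation shows that whenever one state can reach another, it can do so in bounded time.

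The second part works with the reachability preorder on the finitely many rounded states. A run moves monotonically through this preorder, so it makes only boundedly many irreversible steps. This bounds the number of samples that can be informative. It also lets us rebuild a word from a sample at a different scale, which reduces approximate inclusion to a problem over a bounded time horizon.

### A. Related Work

The closest work is [15], from which we take the distance and the sampling distribution. Testers for regular languages of weighted words appear in [13], and the query complexity of regular languages is classified in [5]. As in these papers and in [1], our tester looks for a sequence of factors that no accepted word contains in order.

Approximate equivalence of finite automata was studied by Fischer, Magniez and de Rougemont [12]. Benedikt, Puppis and Riveros [6] compute the asymptotic cost of editing one regular language into another, and Colcombet and Daviaud [9] compare distance automata approximately. Other distances between timed languages are considered in [3], [8], [19]. These measure the largest displacement of a time stamp, whereas we measure an average cost. Exact inclusion over bounded time is decidable [16], but this does not determine distances.

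Our time warps are a variant of the digitisation of Henzinger, Manna and Pnueli [14]. Finite descriptions of reachability between clock valuations go back to Puri [17] and to Comon and Jurski [10]. Lemma 7 uses the principle that the runs from a fixed valuation can be analysed in terms of the finitely many fractional parts of that valuation. This principle also underlies the construction of the reachability relation by Quaas, Shirmohammadi and Worrell [18].

### B. Organisation

Section II states the results and Section III develops the rounding technique. Sections IV, V and VI treat testing, estimation and inclusion, and Section VII proves the lower bound. One technical proof is given in the appendix.

## II. Main Definitions and Results

### A. Timed Automata

A *timed word* over a finite alphabet $\Sigma$ is a sequence $w=(a_1,\tau_1)\cdots(a_l,\tau_l)$ of *letters*, each with a *symbol* $a_i\in\Sigma$ and a real *delay* $\tau_i\ge0$. The $i$-th letter *occupies* the interval $[t_{i-1},t_i]$, where $t_i=\tau_1+\dots+\tau_i$. We write $|w|=t_l$ for the *duration* of $w$, and $|w|_a$ for the total delay of the letters with symbol $a$.

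A *timed automaton* $\mathcal A=\langle Q,q_0,F,X,E\rangle$ has a finite set $Q$ of locations, an initial location $q_0$, accepting locations $F$, a set $X$ of $n$ clocks, and a finite set $E$ of edges $\langle q,a,\varphi,\lambda,q'\rangle$. Here $\lambda\subseteq X$, and the guard $\varphi$ is a conjunction of constraints $x\sim c$ with $c\in\mathbb N$ and ${\sim}\in\{<,\le,=,\ge,>\}$. Such an edge reads $(a,\tau)$ from $\langle q,\nu\rangle$ if $\nu+\tau\models\varphi$, and it leads to $\langle q',(\nu+\tau)[\lambda\leftarrow0]\rangle$. The language $L(\mathcal A)$ consists of the words that lead from $\langle q_0,\mathbf 0\rangle$ to an accepting location. Automata may be nondeterministic. Diagonal constraints can be removed without adding clocks [7].

We fix an integer $M\ge1$ that exceeds every constant in the guards. We use the partition of valuations into finitely many *regions* [2]. Write $R\to_eR'$ if some valuation in region $R$ can take the edge $e$ after some delay and arrive in region $R'$. In that case every valuation in $R$ can do so. Let $\Gamma$ be the number of pairs of a location and a region.

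### B. The Timed Edit Distance

An *alignment* of two timed words is an order-preserving partial matching between letters with equal symbols. A matched pair with delays $\tau,\tau'$ costs $|\tau-\tau'|$, and an unmatched letter costs its delay. The *timed edit distance* $D(w,z)$ is the least cost of an alignment. Equivalently, it is the least cost of transforming $w$ into $z$ by deleting letters, inserting letters and changing delays [15].

The function $D$ is a pseudometric, and letters of delay $0$ can be inserted and deleted for free. Two further properties are immediate from the definition.

- **(D1)** $D(w_1\cdots w_p,\,z_1\cdots z_p)\le\sum_jD(w_j,z_j)$. For every factorisation of $w$, equality holds for some factorisation of $z$.
- **(D2)** $\big||w|-|z|\big|\le\sum_a\big||w|_a-|z|_a\big|\le D(w,z)\le|w|+|z|$.

Put $D(w,L)=\inf_{z\in L}D(w,z)$. The word $w$ is *$\varepsilon$-far* from $L$ if $D(w,L)>\varepsilon|w|$. Throughout, $0<\varepsilon<1$. Normalising by the larger of the two durations would change $\varepsilon$ by at most a factor of two.

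**Example 1.** Consider the words with symbols in $(ba)^*$ in which the $a$'s occur at times $1,2,3,\dots$ and consecutive $b$'s are at most one time unit apart. They are accepted by an automaton with two clocks. In an accepted word the delays of the $b$'s are non-increasing. Let $u=(b,\frac14)(a,\frac34)$ and $v=(b,\frac34)(a,\frac14)$. Then $v^lu^l$ is accepted.

On the other hand, align $u^lv^l$ with an accepted word. If some $b$ of $u^l$ is matched to a delay below $\frac12$, then every $b$ of $v^l$ costs at least $\frac14$. Otherwise every $b$ of $u^l$ costs at least $\frac14$. So $u^lv^l$ is at distance at least $l/4$ from the language, although each half is accepted. A tester must compare delays that are far apart.

### C. Testing and Estimation

A *sample of width $k$* from $w$ is obtained by drawing $t$ uniformly from $[0,|w|]$. It consists of $t$ and of all letters whose intervals meet $[t-k,t+k]$, together with their indices and intervals.

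A *tester* for $L$ chooses, depending on $\varepsilon$, a number $m$, a width $k$ and a threshold $T_0$. It receives $m$ independent samples of width $k$ from a word $w$ with $|w|\ge T_0$. With probability at least $2/3$ it must accept if $w\in L$ and reject if $w$ is $\varepsilon$-far from $L$. It is *one-sided* if it always accepts words of $L$. In the next two theorems the hidden constants depend only on $\mathcal A$.

**Theorem 1.** *For every timed automaton $\mathcal A$ with $n$ clocks, $L(\mathcal A)$ has a one-sided tester with $m=O(\varepsilon^{-(n+1)})$ and $k,T_0=O(1/\varepsilon)$.*

**Theorem 2.** *Let $\mathcal A$ have $n$ clocks and a non-empty language. There are $m=O(\varepsilon^{-(n+2)}\log(2/\varepsilon))$ and $k=O(1/\varepsilon)$ such that $m$ samples of width $k$ from any word $w$ with $|w|\ge k$ determine an estimate that is within $\varepsilon$ of $D(w,L(\mathcal A))/|w|$ with probability at least $2/3$.*

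**Theorem 3.** *For every $d\ge1$ there is a deterministic timed automaton with $2d+1$ clocks for which every tester needs $\Omega(\varepsilon^{-d/2})$ samples, whatever its width and threshold.*

### D. Approximate Inclusion

Suppose that $L(\mathcal A)$ contains words of arbitrarily large duration and that $L(\mathcal B)\ne\emptyset$. The *asymptotic distance* from $\mathcal A$ to $\mathcal B$ is
$$\rho(\mathcal A,\mathcal B)=\limsup_{w\in L(\mathcal A),\ |w|\to\infty}\frac{D(w,L(\mathcal B))}{|w|}.$$
It lies in $[0,1]$, and it is $0$ if $L(\mathcal A)\subseteq L(\mathcal B)$.

**Theorem 4.** *Given such $\mathcal A,\mathcal B$ and a rational $\varepsilon>0$, one can compute a rational number within $\varepsilon$ of $\rho(\mathcal A,\mathcal B)$.*

Applying the theorem in both directions gives an approximate equivalence test.

## III. Time Warps

### A. Relaxed Runs

We first dispose of strict guards. Let $\bar\varphi$ be the guard $\varphi$ with all inequalities made non-strict. A *state* is a triple $\langle q,R,u\rangle$, where $q$ is a location, $R$ is a region and $u\in[0,M]^X$. We do not require that $u$ lie in $R$. There is a *step*
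$$\langle q,R,u\rangle\xrightarrow{(a,\tau)}\langle q',R',u'\rangle$$
if there is an edge $e=\langle q,a,\varphi,\lambda,q'\rangle$ such that
$$R\to_eR',\qquad u+\tau\models\bar\varphi,\qquad u'=\min\big((u+\tau)[\lambda\leftarrow0],\,M\big).$$
The minimum is taken coordinatewise, and this truncation does not affect the truth of any guard. In any step, a delay of at least $M$ can be replaced by any other delay of at least $M$.

We write $s\xrightarrow{y}s'$ if there is a path of steps labelled by the word $y$, and $s\leadsto s'$ if there is such a path for some $y$. The initial state $s_0$ consists of $q_0$, the region of $\mathbf 0$, and $\mathbf 0$. A state is *accepting* if its location is. Let $\bar L(\mathcal A)$ be the set of labels of paths from $s_0$ to an accepting state.

**Lemma 5.** *We have $L(\mathcal A)\subseteq\bar L(\mathcal A)$, and every word of $\bar L(\mathcal A)$ is at distance $0$ from $L(\mathcal A)$. Hence $D(w,L(\mathcal A))=D(w,\bar L(\mathcal A))$ for all $w$.*

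*Proof.* An accepting run yields a path if we record the region and the truncation of each valuation.

Conversely, consider an accepting path labelled $y$. By the property of regions, its sequence of edges carries an accepting run on some word $y'$. Once the edges are fixed, every clock value is a sum of consecutive delays, so the guards are linear constraints on the vector of delays. The delays of $y'$ satisfy these constraints, and those of $y$ satisfy their non-strict versions. Thus $(1-\theta)y+\theta y'$ is accepted for all $0<\theta\le1$. Its distance from $y$ tends to $0$ with $\theta$. ∎

### B. Warping a Path

A *warp* is a non-decreasing function $g:\mathbb R\to\mathbb R$ such that $g(t+1)=g(t)+1$ for all $t$.

Place a path on the time line, so that it starts at some time $t_0$ and its $i$-th step ends at time $t_i$. If the state $\langle q,R,u\rangle$ occurs at time $t$, its *anchors* are the at most $n+1$ numbers $t$ and $t-u(x)$, for $x\in X$. The *image* of this state under $g$ is $\langle q,R,u^g\rangle$, where
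$$u^g(x)=g(t)-g(t-u(x)).$$
The image depends only on the values of $g$ at the anchors. The image of the path is obtained by taking the image of each state and changing the $i$-th delay to $g(t_i)-g(t_{i-1})$.

**Lemma 6.** *The image of a path under a warp is a path. Delays that are at least $M$ remain at least $M$.*

*Proof.* Consider a step with delay $\tau$ from time $t$ to time $t'$, starting with valuation $u$. Put $\psi(z)=g(t')-g(t'-z)$. In the image, the value of clock $x$ when the guard is evaluated is
$$u^g(x)+g(t')-g(t)=\psi(u(x)+\tau).$$
The function $\psi$ is non-decreasing and fixes every integer. It therefore preserves non-strict comparisons with integers, and it commutes with resetting and with truncation at $M$. So the same edge gives a step between the image states. The new delay is $\psi(\tau)$, which proves the second claim. ∎

### C. Connecting and Rounding

Put $J=\Gamma(2n+2)\big((2n+2)M+1\big)^n$ and $K=JM$.

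**Lemma 7.** *If $s\xrightarrow{y}s'$, then $s\xrightarrow{y'}s'$ for some $y'$ that has fewer than $J$ letters and satisfies $|y'|\le\min(|y|,K)$.*

*Proof.* Let $P$ be the set of integer translates of the anchors of the first and last states of the path. It has at most $2n+2$ points modulo $1$. The function $g(t)=\max\{z\in P:z\le t\}$ is a warp that fixes $P$. Hence the image of the path leads from $s$ to $s'$ and has duration $|y|$.

In the image, all anchors of all states lie in $P$. A valuation occurring at time $t$ is thus determined by $t$ modulo $1$ and by $n$ points of $P\cap[t-M,t]$. So at most $J$ different states occur. Remove loops, and reduce every delay greater than $M$ to $M$. ∎

We call the word $y'$ of Lemma 7 a *connection* from $s$ to $s'$.

Fix a *precision* $0<\delta\le1$ and put $N=\lceil(2n+2)/\delta\rceil$. A *grid state* is a state whose clock values are multiples of $1/N$. The set $V$ of grid states has size $\Gamma(NM+1)^n=O(\delta^{-n})$. The warp $f(t)=\lfloor Nt\rfloor/N$ maps every state to a grid state, and it fixes every grid state.

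**Example 2.** Let $y=((a,\theta)(b,\theta))^l$, where $\theta$ is much smaller than $1/N$ and $|y|\ge1$. The image of $y$ under $f$ has at most $N|y|+1$ letters of positive delay. Its distance from $y$ is therefore comparable to $|y|$, however large $N$ is. For this reason we apply $f$ only at the points where a path is cut.

**Lemma 8.** *Let $s_0\xrightarrow{z_1}s_1\xrightarrow{z_2}\cdots\xrightarrow{z_p}s_p$. Then there is a path $s_0=v_0\xrightarrow{z_1'}v_1\xrightarrow{z'_2}\cdots\xrightarrow{z'_p}v_p$ in which each $v_j$ is a grid state with the same location as $s_j$, and*
$$D(z_j,z'_j)\le\delta(|z_j|+1).$$
*Moreover $z_j'$ has the same symbols as $z_j$, and delays that are at least $M$ remain so.*

*Proof.* Place the whole path on the time line, and let $v_j$ be the image of $s_j$ under $f$. Fix $j$, and let $P$ be the set of integer translates of the anchors of $s_{j-1}$ and $s_j$. Let $g$ agree with $f$ on $P$ and be affine between consecutive points of $P$. Then $g$ is a warp. By Lemma 6 it maps the part of the path labelled $z_j$ to a path from $v_{j-1}$ to $v_j$. Let $z_j'$ be the label of that path.

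The function $h(t)=g(t)-t$ has period $1$ and at most $2n+2$ affine pieces per period. At the ends of the pieces it takes values in $(-1/N,0]$. Its total variation over one period is thus at most $(2n+2)/N\le\delta$. Aligning $z_j$ and $z'_j$ letter by letter costs $\sum_i|h(t_i)-h(t_{i-1})|$, which is at most the variation of $h$ over an interval of length $|z_j|$. ∎

## IV. The Tester

In this section we prove Theorem 1. Write $L=L(\mathcal A)$ and $T=|w|$, and set
$$\delta=\varepsilon/4,\qquad k=4(K+1)/\varepsilon,\qquad T_0=2k.$$

Let $w[i]$ be the shortest factor of duration at least $k$ that starts with the $i$-th letter, or the whole suffix if there is no such factor. A sample *hits* the letter whose interval contains the sample point. If it hits letter $i$ then it contains $w[i]$, and this is the only part of the sample that we use. The tester thus works with forward factors, as in [15].

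The tester collects the factors $w[i]$ for all letters $i$ that are hit, and merges those that overlap. It accepts if some word of $L$ contains the merged factors disjointly and in the given order. For rational delays this is an emptiness problem for a timed automaton with one extra clock. The tester always accepts words of $L$, so it remains to show that it rejects far words.

### A. Scanning a Word

Call $U\subseteq V$ *closed* if $v\in U$, $v'\in V$ and $v\leadsto v'$ imply $v'\in U$. For a word $y$, let $\mathrm{post}_y(U)$ be the set of all $v''\in V$ such that
$$v\xrightarrow{y'}v'\leadsto v''\quad\text{and}\quad D(y,y')\le\delta(|y|+1)$$
for some $v\in U$, $v'\in V$ and $y'$. If $U$ is closed then $\mathrm{post}_y(U)$ is a closed subset of $U$.

The following *scan* is used only in the analysis. It depends on a set $S$ of letters of $w$. Start at the first letter with $U=\{v\in V:s_0\leadsto v\}$. At letter $i$, proceed as follows.

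1. If $\mathrm{post}_{w[i]}(U)=U$, then *keep* $w[i]$ and move to the first letter after it.
2. Otherwise, if $i\in S$, then keep $w[i]$, replace $U$ by $\mathrm{post}_{w[i]}(U)$, and move to the first letter after $w[i]$.
3. Otherwise *discard* letter $i$ and move to letter $i+1$.

Case 2 occurs at most $|V|$ times, since it makes $U$ strictly smaller. Let $\Delta$ be the total delay of the discarded letters.

**Lemma 9.** *If the tester accepts and its samples hit every letter in $S$, then the final set $U$ contains an accepting state.*

*Proof.* Let $y_1,\dots,y_p$ be the factors kept in Case 2. They are disjoint, and each lies within one of the tester's merged factors. So some word of $L$ has the form $x_0y_1x_1\cdots y_px_p$. Apply Lemma 8 to an accepting path with this factorisation.

The grid state before $y_1$ lies in the initial set $U$. If the grid state before $y_j$ lies in the current set $U$, then the grid state after $y_j$ lies in $\mathrm{post}_{y_j}(U)$. So does the grid state after $x_j$, because this set is closed. The last grid state is accepting. ∎

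**Lemma 10.** *If $T\ge T_0$ and the final set $U$ contains an accepting state, then $D(w,L)\le\Delta+\frac34\varepsilon T$.*

*Proof.* Now let $y_1,\dots,y_p$ be all the kept factors. Let $U_0$ be the initial set and $U_j$ the set after $y_j$ is kept. In both Cases 1 and 2 we have $U_j=\mathrm{post}_{y_j}(U_{j-1})$. Working backwards from an accepting state of $U_p$, we obtain an accepting path labelled
$$z=x_0y_1'x_1\cdots y'_px_p,$$
where the $x_j$ are connections and $D(y_j,y'_j)\le\delta(|y_j|+1)$. By Lemma 5 and (D1),
$$D(w,L)\le D(w,z)\le\Delta+\delta T+(p+1)(K+1).$$
All kept factors but the last have duration at least $k$, so $p+1\le T/k+2\le2T/k$. The last two terms are therefore at most $\varepsilon T/4$ and $\varepsilon T/2$. ∎

### B. Proof of Theorem 1

Put $\Lambda=24|V|/\varepsilon$ and $m=\lceil2\Lambda\rceil=O(\varepsilon^{-(n+1)})$. Draw an infinite sequence of independent sample points, and give the first $m$ to the tester. Let $\Pi$ be an independent Poisson variable with mean $\Lambda$, and let $S$ be the set of letters hit by the first $\Pi$ points. Then the events $i\in S$ are independent, with probabilities $1-e^{-\xi_i}$, where $\xi_i=\Lambda\tau_i/T$.

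Let $E_i$ be the event that the scan arrives at letter $i$ and Case 1 does not apply. This event depends only on which earlier letters belong to $S$. Since $\xi e^{-\xi}\le1-e^{-\xi}$, we obtain
$$\mathbb E[\Delta]=\sum_i\Pr(E_i)\,\tau_ie^{-\xi_i}\le\frac T\Lambda\sum_i\Pr(E_i)(1-e^{-\xi_i})\le\frac{T|V|}\Lambda .$$
The last inequality holds because the second sum is the expected number of occurrences of Case 2.

Suppose that $w$ is $\varepsilon$-far from $L$ and that the tester accepts. By Lemmas 9 and 10, either $\Pi>m$ or $\Delta>\varepsilon T/4$. The first event has probability at most $1/\Lambda\le1/24$ by Chebyshev's inequality. The second has probability at most $1/6$ by Markov's inequality. So the tester accepts with probability less than $1/3$. ∎

## V. Estimating the Distance

Throughout this section $L=L(\mathcal A)$ is non-empty. By Lemma 7, $\bar L(\mathcal A)$ contains a word of duration at most $K$. Hence $D(w,L)\le|w|+K$ for every $w$.

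### A. Schedules

For grid states $v\leadsto v'$ and a word $y$, define
$$\kappa(v,v',y)=\inf\big\{D(y,y'):v\leadsto v_1\xrightarrow{y'}v_2\leadsto v'\text{ for some }v_1,v_2\in V\big\}.$$
Taking $y'$ empty shows that $\kappa(v,v',y)\le|y|$. The value does not increase if $v$ is replaced by a grid state that reaches it, or $v'$ by a grid state that it reaches. In particular it depends only on the *classes* of $v$ and $v'$ under mutual reachability.

A *schedule* for a sequence of words $y_1,\dots,y_p$ is a sequence $h=(v_0,\dots,v_p)$ of grid states such that
$$s_0\leadsto v_0\leadsto\cdots\leadsto v_p\leadsto s$$
for some accepting state $s$. Its *cost* is $\sum_j\kappa(v_{j-1},v_j,y_j)$. Let $\Phi(y_1,\dots,y_p)$ be the least cost of a schedule.

**Lemma 11.** *If $w=y_1\cdots y_p$ with $p\ge1$, then*
$$\big|D(w,L)-\Phi(y_1,\dots,y_p)\big|\le2\delta|w|+(K+1)(p+1).$$

*Proof.* Given a schedule, choose nearly optimal words $y'_j$ in the definition of $\kappa$ and join them by $p+1$ connections. The result lies in $\bar L(\mathcal A)$. Hence $D(w,L)\le\Phi+(p+1)K$.

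Conversely, let $\gamma>0$ and take $z\in L$ with $D(w,z)\le D(w,L)+\gamma$. By (D2), $|z|\le2|w|+K+\gamma$. Factorise $z$ so that equality holds in (D1), and apply Lemma 8. The resulting grid states form a schedule of cost at most $D(w,z)+\delta(|z|+p)$. Letting $\gamma\to0$ gives $\Phi\le D(w,L)+2\delta|w|+K+p$. ∎

### B. Sampling Blocks

Fix a width $k$. A letter is *crossing* if $(t_{i-1},t_i]$ contains a multiple of $k$. The *blocks* of $w$ are its crossing letters and its maximal non-empty factors without crossing letters. Blocks of the second kind have duration less than $k$. A word of duration $T$ has at most $2T/k+1$ blocks, and a sample of width $k$ reveals the block that contains the sample point.

Let $y_1,\dots,y_p$ be the blocks of $w$. For a schedule $h$ and a block of positive duration, put
$$\ell_j(h)=\kappa(v_{j-1},v_j,y_j)/|y_j|\in[0,1].$$
Draw $m$ sample points, and let $m_j$ be the number that fall in $y_j$. Define the *deviation* of this sample to be
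$$\max_h\Big|\sum_j\frac{m_j}m\,\ell_j(h)-\frac{\mathrm{cost}(h)}{T}\Big|.$$

We use the following standard bound, which follows from symmetrisation and Massart's lemma [20, Chapter 26]. Suppose that a family of $[0,1]$-valued functions has at most $G$ different restrictions to any $m$ points. Then the largest difference between the empirical mean on $m$ independent points and the true mean has expectation at most $2\sqrt{2\ln(2G)/m}$.

**Lemma 12.** *The expected deviation is at most $2\sqrt{2(|V|+1)\ln(2m+1)/m}$.*

*Proof.* A schedule $h$ defines a function on $[0,T]$ that takes the value $\ell_j(h)$ on the interval occupied by $y_j$. Its mean is $\mathrm{cost}(h)/T$.

The restriction of this function to $m$ given points is determined by the classes of the states before and after the blocks containing those points. These classes form a sequence of length at most $2m$. By monotonicity, each class occupies consecutive positions in it. The sequence is therefore determined by stating, for each class, its first position or its absence. So $G\le(2m+1)^{|V|}$. ∎

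*Proof of Theorem 2.* Take $\delta=\varepsilon/8$ and $k=16(K+1)/\varepsilon$. For $T\ge k$ we have $p+1\le4T/k$, so Lemma 11 gives $|D(w,L)-\Phi|\le\varepsilon T/2$.

Choose $m=O(\varepsilon^{-(n+2)}\log(2/\varepsilon))$ so that the bound in Lemma 12 is at most $\varepsilon/6$. With probability at least $2/3$ the deviation is then at most $\varepsilon/2$. In that case the estimate
$$\min_h\sum_j\frac{m_j}{m}\,\ell_j(h)$$
is within $\varepsilon/2$ of $\Phi/T$.

The estimate depends only on the sampled blocks, their order and their multiplicities. Indeed, the minimum is unchanged if it is taken over schedules for the sequence of sampled blocks alone. A schedule for that sequence extends to all blocks by repeating states. A schedule for all blocks restricts to that sequence without increasing any sampled term, by the monotonicity of $\kappa$. ∎

## VI. Approximate Inclusion

In this section we prove Theorem 4. We use a common bound $M$ for $\mathcal A$ and $\mathcal B$, and we let $J$ and $K$ be the larger of the constants for the two automata. The set $V$ and the functions $\kappa$ and $\Phi$ now refer to $\mathcal B$, while $W$ is the set of grid states of $\mathcal A$. Write
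$$\mathrm{rel}(w)=D(w,L(\mathcal B))/|w|.$$
By Lemma 5 and (D2), the value $\rho(\mathcal A,\mathcal B)$ is unchanged if $w$ ranges over $\bar L(\mathcal A)$.

We first show that it suffices to consider words of computably bounded duration. We then bound their number of letters.

### A. Rescaling a Word

**Lemma 13.** *Let $v\leadsto v'$ be grid states and let $a\in\Sigma$. Either $\kappa(v,v',(a,\tau))=0$ for all $\tau\ge M$, or $\kappa(v,v',(a,\tau))\ge\tau-M$ for all $\tau\ge M$.*

*Proof.* Suppose that $v\leadsto v_1\xrightarrow{y'}v_2\leadsto v'$ with $v_1,v_2\in V$, and that $y'$ contains an $a$ with delay at least $M$. Apply the warp $f$ to the path labelled $y'$. This fixes $v_1$ and $v_2$, and it turns that letter into a step between grid states with delay at least $M$. The delay can be replaced by any $\tau\ge M$, so the first alternative holds.

If there is no such $y'$, then $(a,\tau)$ can only be matched to delays below $M$, and the second alternative holds. ∎

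**Lemma 14.** *Given a rational $0<\varepsilon\le1/18$, one can compute $T_0$ with the following property. For every $w\in\bar L(\mathcal A)$ with $|w|\ge T_0$ and every $T'\ge T_0$, there is $w'\in\bar L(\mathcal A)$ such that*
$$T'/2\le|w'|\le2T'\qquad\text{and}\qquad\mathrm{rel}(w')\ge\mathrm{rel}(w)-20\varepsilon.$$

*Proof.* Use precision $\delta=\varepsilon$ for both automata. Choose $m$ so that the bound in Lemma 12 is at most $\varepsilon$, and put
$$H=(K+1)/\varepsilon,\qquad k=H/\varepsilon,\qquad T_0=\max(m,|W|)\,k/\varepsilon.$$
Let $T=|w|$, and let $y_1,\dots,y_p$ be the blocks of $w$ for width $k$. Then $p\le3T/k$. Lemma 11 gives
$$\Phi(y_1,\dots,y_p)\ge(\mathrm{rel}(w)-3\varepsilon)T.\tag{1}$$

*Choosing blocks.* Apply Lemma 8 to an accepting path of $\mathcal A$ on $y_1\cdots y_p$. This gives states $e_0,\dots,e_p\in W$ and words $y'_j$ with $e_{j-1}\xrightarrow{y_j'}e_j$.

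Call $y_j$ *long* if it is a single letter with delay at least $H$. Every other block has duration less than $k$. Call $y_j$ *recurrent* if it is not long, $|y_j|\ge H$, and $e_j\leadsto e_{j-1}$. Call the remaining blocks *bad*. The condition $e_j\leadsto e_{j-1}$ fails for at most $|W|$ indices. So the bad blocks have total duration at most $pH+|W|k\le4\varepsilon T$.

Consider a sample of $m$ points. The sum of its deviation and of the fraction of its points in bad blocks has expectation at most $5\varepsilon$. Fix a sample for which this sum is at most $5\varepsilon$. Let $I$ be the set of indices $j$ such that $m_j>0$ and $y_j$ is not bad. By (1), every schedule $h$ for $y_1,\dots,y_p$ satisfies
$$\sum_{j\in I}\frac{m_j}m\,\ell_j(h)\ge\mathrm{rel}(w)-8\varepsilon.\tag{2}$$

*The new word.* For $j\in I$ put $\theta_j=m_jT'/m$, so that $\theta_j\ge k/\varepsilon$. If $y_j$ is a long letter with symbol $a$, let $x_j=(a,\theta_j)$. If $y_j$ is recurrent, let $x_j$ consist of $\lfloor\theta_j/|y_j|\rfloor$ copies of $y_j$. In both cases $\theta_j-k\le|x_j|\le\theta_j$.

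Let $x$ be the concatenation of the $x_j$ in order. Since $mk\le\varepsilon T'$, we have
$$(1-6\varepsilon)T'\le|x|\le T'.$$
Regard $x$ as a product of $p'$ *pieces*, namely the long letters and the individual copies. Each piece has duration at least $H$. Hence $(K+1)(p'+1)\le2\varepsilon T'$.

Replace each copy of a recurrent block $y_j$ by $y_j'$. A long letter $x_j$ already labels a step from $e_{j-1}$ to $e_j$, because both it and $y'_j$ have delay at least $M$. We can insert connections of $\mathcal A$ between consecutive pieces and at both ends; between two copies of $y'_j$ we use $e_j\leadsto e_{j-1}$. This gives $w'\in\bar L(\mathcal A)$ with
$$D(x,w')\le\varepsilon T'+(K+1)(p'+1)\le3\varepsilon T'.\tag{3}$$
In particular $(1-9\varepsilon)T'\le|w'|\le(1+3\varepsilon)T'$.

*Distance from $\mathcal B$.* Take any schedule $h'$ for the pieces of $x$. For each $j\in I$, select a piece of $x_j$ of least cost under $h'$, and let $(v^-_j,v^+_j)$ be the states before and after it. These pairs occur in order along $h'$. So there is a schedule $h$ for $y_1,\dots,y_p$ with
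$$\ell_j(h)\le\kappa(v^-_j,v^+_j,y_j)/|y_j|\qquad(j\in I).$$

The pieces of $x_j$ together cost at least $\theta_j\ell_j(h)-k$ under $h'$. For a recurrent block this follows from the choice of the piece and from $|x_j|\ge\theta_j-k$. For a long letter it follows from Lemma 13, since $M\le k$. Summing over $j$ and using (2), we find that $h'$ costs at least $(\mathrm{rel}(w)-9\varepsilon)T'$.

Lemma 11 for the pieces of $x$ has error at most $4\varepsilon T'$. Together with (3) this gives
$$D(w',L(\mathcal B))\ge(\mathrm{rel}(w)-16\varepsilon)T'.$$
Finally, $|w'|\le(1+3\varepsilon)T'$ and $\mathrm{rel}(w)\le1+K/T\le4/3$. Hence $\mathrm{rel}(w')\ge\mathrm{rel}(w)-20\varepsilon$. ∎

### B. Words of Bounded Duration

A word of bounded duration may still have arbitrarily many letters. The next lemma says that, apart from boundedly many letters, an automaton is sensitive only to the total time spent on each symbol. It is proved in the appendix.

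**Lemma 15.** *Given a timed automaton $\mathcal C$ and a bound $T$, one can compute a number $c\geq 1$ such that every $z\in\bar L(\mathcal C)$ with $|z|\le T$ has a set of at most $c$ marked letters with the following property.*

*Let $z_1,\dots,z_p$ be disjoint factors of $z$ without marked letters. Let $x_1,\dots,x_p$ be words with positive delays such that $|x_j|_a=|z_j|_a$ for all $j$ and $a$. Then each $x_j$ can be padded with letters of delay $0$, at most $c$ before each letter and at most $c$ at the end, so that replacing every $z_j$ by the padded $x_j$ gives a word of $\bar L(\mathcal C)$.*

**Lemma 16.** *Given $T$ and a rational $\eta>0$, one can compute $Z$ with the following property. For every $w\in\bar L(\mathcal A)$ with $|w|\le T$, there is $w'\in\bar L(\mathcal A)$ with at most $Z$ letters such that $|w'|=|w|$ and*
$$D(w',L(\mathcal B))\ge D(w,L(\mathcal B))-\eta.$$

*Proof.* Let $c_{\mathcal A}$ be the constant of Lemma 15 for $\mathcal A$ and $T$. Let $c_{\mathcal B}$ be the constant for $\mathcal B$ and $2T+K+1$. Put $\theta=\eta/(2c_{\mathcal B})$.

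Cut $w$ into pieces $w_j$ as follows. Each marked letter, and each letter with delay greater than $\theta/2$, is a piece of its own. The factors in between are cut whenever the accumulated duration reaches $\theta/2$. Call the pieces of this second kind *small*; they have duration at most $\theta$. There are at most $2c_{\mathcal A}+6T/\theta+1$ pieces in all.

By Lemma 15 we may replace each small piece $w_j$ by a word $w'_j$ that has the same total for each symbol and at most $(|\Sigma|+1)(c_{\mathcal A}+1)$ letters. Put $w'_j=w_j$ for the other pieces. This defines $w'\in\bar L(\mathcal A)$ and the bound $Z$.

Let $0<\gamma\le1$, and take $z\in\bar L(\mathcal B)$ with $D(w',z)\le D(w',L(\mathcal B))+\gamma$. Then $|z|\le2T+K+1$. Mark $z$ according to Lemma 15, and factorise it so that $D(w',z)=\sum_jD(w'_j,z_j)$. We modify the factors $z_j$ so that they fit $w$.

- If $w_j$ is not small, we leave $z_j$ unchanged, at no extra cost.
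- If $w_j$ is small and $z_j$ contains a marked letter, we also leave $z_j$ unchanged. The extra cost is at most $D(w_j,w'_j)\le2\theta$. This happens at most $c_{\mathcal B}$ times, for a total of at most $\eta$.
- Otherwise we form a word $x_j$ from $w_j$. For each symbol $a$ with $|w_j|_a>0$, multiply the delays of the $a$'s by $|z_j|_a/|w_j|_a$. For each other symbol $a$, append $(a,|z_j|_a)$. Then delete all letters of delay $0$. The word $x_j$ has the same totals as $z_j$, and (D2) gives
$$D(w_j,x_j)\le\sum_a\big||w'_j|_a-|z_j|_a\big|\le D(w'_j,z_j).$$

By Lemma 15, substituting the padded words $x_j$ gives a word of $\bar L(\mathcal B)$. Padding is free, so this word is within $D(w',z)+\eta$ of $w$. Let $\gamma\to0$. ∎

### C. Proof of Theorem 4

We may assume that $\varepsilon\le1/18$. Let $T_0$ be given by Lemma 14, and put
$$\mu=\sup\{\mathrm{rel}(w):w\in\bar L(\mathcal A),\ T_0\le|w|\le4T_0\}.$$
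Apply Lemma 14 to arbitrarily long words, with $T'=2T_0$. This shows that the set above is non-empty and that $\mu\ge\rho(\mathcal A,\mathcal B)-20\varepsilon$. Applying it to the words in the definition of $\mu$, with $T'\to\infty$, shows that $\rho(\mathcal A,\mathcal B)\ge\mu-20\varepsilon$.

Now let $Z$ be given by Lemma 16 for $T=4T_0$ and $\eta=\varepsilon T_0$. Restricting the supremum to words with at most $Z$ letters gives a value $\mu'$ with $\mu-\varepsilon\le\mu'\le\mu$.

Let $w$ have at most $Z$ letters. In an alignment of $w$ with a word of $\bar L(\mathcal B)$, each maximal unmatched factor of the latter can be replaced by a connection. By Lemma 7 this does not increase the cost. So $D(w,L(\mathcal B))$ is the infimum of $D(w,z)$ over the words $z\in\bar L(\mathcal B)$ with at most $Z'=Z+(Z+1)J$ letters.

For a rational $\alpha$, consider the following statement:

> there is $w\in\bar L(\mathcal A)$ with at most $Z$ letters and $T_0\le|w|\le4T_0$, such that $D(w,z)\ge\alpha|w|$ for all $z\in\bar L(\mathcal B)$ with at most $Z'$ letters.

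It involves finitely many sequences of edges and regions and finitely many alignments. It is therefore a sentence of the first-order theory of $\langle\mathbb R,+,<,1\rangle$, which is decidable [11]. The statement is true for $\alpha<\mu'$ and false for $\alpha>\mu'$. A search over $\alpha$ thus yields $\mu'$ within $\varepsilon$, and hence $\rho(\mathcal A,\mathcal B)$ within $22\varepsilon$. Running the procedure with $\varepsilon/22$ proves the theorem. ∎

## VII. A Lower Bound

In this section we prove Theorem 3. We construct an automaton that checks whether a sequence of $d$-digit numbers is sorted, in a base of order $1/\varepsilon$. Each digit is encoded by an interval, so that a small edit cannot disguise one digit as another. We then use the standard birthday argument for testing sortedness from random samples.

### A. The Automaton

The automaton $\mathcal A_d$ has clocks $z,x_1,y_1,\dots,x_d,y_d$. It reads a sequence of *rounds*, each with symbols $a_1b_1\cdots a_db_d\#$. The symbol $\#$ has guard $z=d+1$ and resets $z$. The symbols $a_j$ and $b_j$ have guard $j-1\le z\le j$, and they reset $x_j$ and $y_j$ respectively. A round thus determines intervals $I_j=[p_j,q_j]$, where $p_j$ and $q_j$ are the values of $z$ at $a_j$ and $b_j$.

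For tuples of intervals, write $I\preceq I'$ if either $I=I'$, or there is an index $j$ such that $I_i=I'_i$ for all $i<j$ and $q_j<p'_j$. This relation is transitive. The automaton requires $I\preceq I'$ for consecutive rounds. It checks this deterministically, one index at a time, using the following facts about the later round:

- $p'_j=p_j$ if and only if $x_j=d+1$ at $a_j$;
- $q'_j=q_j$ if and only if $y_j=d+1$ at $b_j$;
- $q_j<p'_j$ if and only if $y_j>d+1$ at $a_j$.

Fix a base $\beta$ and put $\eta=1/(4\beta)$. For an integer $0\le e<\beta^d$ with digits $e_1,\dots,e_d$, most significant first, let $r(e)$ be the round with
$$I_j=\big[\,j-1+(4e_j+1)\eta,\ \ j-1+(4e_j+3)\eta\,\big].$$
All delays of $r(e)$ are at least $\eta$. A product of such rounds is accepted if its values are non-decreasing. An *inversion* in such a product is a pair of rounds of which the earlier has the larger value.

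**Lemma 17.** *If a product $w$ of rounds $r(e)$ contains $l$ disjoint inversions, then $D(w,L(\mathcal A_d))\ge\eta l$.*

*Proof.* Align $w$ with an accepted word $w'$. Charge to each round of $w$ the cost of its own letters, together with the cost of the unmatched letters of $w'$ that lie between partners of its letters. No cost is charged twice. Call a round *faithful* if it is charged less than $\eta$.

All letters of a faithful round $r(e)$ are matched, since their delays are at least $\eta$. Their partners are consecutive in $w'$. Otherwise a full cycle of $2d+1$ symbols would be left unmatched between two of them. This would cost at least $d>\eta$, because consecutive occurrences of a symbol in $w'$ are at least $d$ apart.

So the partners form a round of $w'$, and the endpoints of its intervals differ from those of $r(e)$ by less than $\eta$. Its $j$-th interval therefore contains the point $j-1+(4e_j+2)\eta$, and it contains no point of this form for any other digit.

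Now consider two faithful rounds $r(e)$ and $r(e')$, in this order. The corresponding rounds of $w'$ are related by $\preceq$. Equal intervals force equal digits, and $q_j<p'_j$ forces $e_j<e'_j$. Hence $e\le e'$. It follows that every inversion contains a round that is not faithful. ∎

### B. Proof of Theorem 3

Put $\beta=\lfloor1/(33(d+1)\varepsilon)\rfloor$ and $P=\lfloor\beta^d/2\rfloor$. Assume that $\varepsilon$ is small enough that $P\ge24$. Let $l$ be large, and let $c_0,\dots,c_{P-1}$ be independent uniform bits. Define
$$w_{\rm yes}=\prod_{i<P}r(2i+c_i)^{l}\,r(2i+c_i)^{l},\qquad w_{\rm no}=\prod_{i<P}r(2i+c_i)^{l}\,r(2i+1-c_i)^{l}.$$
We call the $i$-th factor of either product its $i$-th *segment*. Both words have duration $T=2lP(d+1)$, and $w_{\rm yes}$ is always accepted.

The word $w_{\rm no}$ has $l\sum_ic_i$ disjoint inversions. By Hoeffding's inequality, $\sum_ic_i\ge P/4$ with probability at least $1-e^{-P/8}\ge11/12$. In that case Lemma 17 gives
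$$D(w_{\rm no},L(\mathcal A_d))\ge\frac{\eta lP}4=\frac T{32\beta(d+1)}>\varepsilon T.$$
So, for large $l$, the probabilities that a tester accepts the two random words differ by at least $2/3-(1/3+1/12)=1/4$.

Suppose that the $m$ sample points lie in distinct segments and that each sample lies within one half of its segment. Given such points, the samples have the same distribution for both words, since each reveals one independent uniform bit. These conditions fail with probability at most $m^2/(2P)+O(m(k+1)/l)$. Letting $l\to\infty$ gives $m^2/(2P)\ge1/4$. Hence $m\ge\sqrt{P/2}=\Omega(\varepsilon^{-d/2})$. ∎

## VIII. Conclusion

We have shown that thickness is not needed for testing timed automata. Under the timed edit distance every timed regular language is testable, the distance to it can be estimated from samples, and inclusion can be decided approximately. Thin behaviour does have a price: the exponent of the sample complexity grows linearly with the number of clocks. Its worst-case value for $n=2d+1$ clocks lies between $(n-1)/4$ and $n+1$.

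Several questions remain. Our lower bound concerns independent samples, and we do not know whether a tester that chooses its own windows can achieve an exponent independent of $n$. The procedure of Theorem 4 is far from efficient and applies only to finite words, so those aspects of the second question in [15] are still open. We also do not know whether it is decidable that $\rho(\mathcal A,\mathcal B)=0$.

## References

[1] N. Alon, M. Krivelevich, I. Newman and M. Szegedy, "Regular languages are testable with a constant number of queries," *SIAM J. Comput.* 30(6), 2001.

[2] R. Alur and D. L. Dill, "A theory of timed automata," *Theor. Comput. Sci.* 126(2), 1994.

[3] E. Asarin, N. Basset and A. Degorre, "Distance on timed words and applications," *FORMATS*, 2018.

[4] N. Basset and E. Asarin, "Thin and thick timed regular languages," *FORMATS*, 2011.

[5] G. Bathie, N. Fijalkow and C. Mascle, "The trichotomy of regular property testing," arXiv:2504.19152, 2025.

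[6] M. Benedikt, G. Puppis and C. Riveros, "The per-character cost of repairing word languages," *Theor. Comput. Sci.* 539, 2014.

[7] B. Bérard, A. Petit, V. Diekert and P. Gastin, "Characterization of the expressive power of silent transitions in timed automata," *Fundam. Inform.* 36, 1998.

[8] K. Chatterjee, R. Ibsen-Jensen and R. Majumdar, "Edit distance for timed automata," *HSCC*, 2014.

[9] T. Colcombet and L. Daviaud, "Approximate comparison of distance automata," *STACS*, 2013.

[10] H. Comon and Y. Jurski, "Timed automata and the theory of real numbers," *CONCUR*, 1999.

[11] J. Ferrante and C. Rackoff, "A decision procedure for the first order theory of real addition with order," *SIAM J. Comput.* 4(1), 1975.

[12] E. Fischer, F. Magniez and M. de Rougemont, "Approximate satisfiability and equivalence," *SIAM J. Comput.* 39(6), 2010.

[13] N. François, F. Magniez, M. de Rougemont and O. Serre, "Streaming property testing of visibly pushdown languages," *ESA*, 2016.

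[14] T. A. Henzinger, Z. Manna and A. Pnueli, "What good are digital clocks?" *ICALP*, 1992.

[15] R. Lassaigne and M. de Rougemont, "Testing membership for timed automata," *Acta Informatica* 60, 2023; arXiv:1912.08277.

[16] J. Ouaknine, A. Rabinovich and J. Worrell, "Time-bounded verification," *CONCUR*, 2009.

[17] A. Puri, "Dynamical properties of timed automata," *Discrete Event Dyn. Syst.* 10, 2000.

[18] K. Quaas, M. Shirmohammadi and J. Worrell, "Revisiting reachability in timed automata," *LICS*, 2017.

[19] A. Rosenmann, "On the distance between timed automata," *FORMATS*, 2019.

[20] S. Shalev-Shwartz and S. Ben-David, *Understanding Machine Learning*, Cambridge University Press, 2014.

## Appendix

### A. Proof of Lemma 15

Fix an accepting path of $\mathcal C$ labelled $z$. Since truncation does not affect guards, we work with untruncated clock values.

*Periods.* A *period* is a maximal factor of $z$ whose letters all end in the same interval $[j,j+1)$, with $j\in\mathbb N$. There are at most $T+1$ periods. At any point of a period, a clock is *young* if it has already been reset in that period, and *old* otherwise.

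A young clock has value less than $1$. So if an atomic non-strict constraint on a young clock holds along the path, then either it holds for all values in $[0,1)$, or it requires the clock to be $0$.

*Marked letters.* In each period we mark:

1. the first letter;
2. for each clock, the first and the last letter that reset it;
3. each letter during whose delay an old clock passes from one of the sets $\{0\},(0,1),\{1\},\dots,\{M-1\},(M-1,\infty)$ to another.

This marks at most $c_0=\lceil T+1\rceil(1+2n+2nM)$ letters. Call a maximal factor without such marks a *stretch*. There are at most $c_0$ stretches, and each lies within one period. Throughout a stretch the set of young clocks is constant and only young clocks are reset. Each old clock satisfies the same atomic constraints at all times of the stretch.

The *mode* of a state in a stretch consists of its location, its region, and the set $O$ of young clocks with value $0$. Form a directed graph whose vertices are the modes occurring in the stretch, with one arc for each letter. We additionally mark every letter whose arc joins two different strongly connected components.

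There are at most $2^n\Gamma$ modes, so this adds fewer than $2^n\Gamma$ marks per stretch. We take $c=2^n\Gamma c_0$.

*The replacement.* Each factor $z_j$ lies in one stretch, and its arcs lie in one strongly connected component. For every letter $(a,\tau)$ of $x_j$ we have $|z_j|_a>0$. So this component has an arc that comes from a letter with symbol $a$ and positive delay.

Start from the mode in which $z_j$ begins. For each letter $(a,\tau)$ of $x_j$ in turn, walk inside the component to such an arc, using delay $0$ on the way, and take the arc with delay $\tau$. Finally walk, again with delay $0$, to the mode in which $z_j$ ends. Each of these walks needs fewer than $c$ arcs. This defines the padded word and its sequence of edges and regions.

*Correctness.* The replacements preserve durations, so all other letters keep their time stamps. The new letters end in the same unit interval as the rest of their period. Thus young clocks remain below $1$ in the new path. We show by induction along the new path that all guards hold and that the following invariants are maintained.

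- Outside the replaced factors, old clocks have the same values in both paths. A young clock that is $0$ in the original path is also $0$ in the new path.
- Inside a replaced factor, the clocks in the set $O$ of the current mode have value $0$.

A letter outside the replaced factors keeps its edge and its delay. Its guard holds by the first invariant and the remark on young clocks, and the invariant is preserved.

Now consider an arc taken inside a replaced factor. The constraints on old clocks hold, because these clocks take values that they also took during the original stretch. For the young clocks there are two cases.

- If the arc originally had positive delay, then its guard requires no young clock to be $0$, and the set $O$ of its target is the set of clocks that it resets. The arc may then be taken with delay $0$ or with the prescribed delay $\tau$.
- If the arc originally had delay $0$, then we take it with delay $0$. Its guard can require only clocks in $O$ to be $0$, and the set of its target consists of $O$ and the clocks that it resets.

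In both cases the guard holds and the second invariant is preserved. The replaced factor begins and ends in the original modes, so each invariant implies the other at its two ends.

It remains to pass from one period to the next, where all clocks become old. Suppose that a clock is reset during the period. Its last reset there is a marked letter, which has the same time stamp in both paths. No later replacement in the period resets that clock, since the arcs of a stretch reset only clocks that the stretch itself resets. So the two valuations agree at the end of the period, and the induction continues.

The new path ends in the same location as the original one, and is therefore accepting. ∎
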